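\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lb}{\underline{\gamma}}
\newcommand{\ub}{\overline{\gamma}}
\newcommand{\rad}{\mathcal{R}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf{1}}

\title{A Sharp Phase Transition for the Diffraction Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Moitra showed that learning a superposition of $k$ Airy disks can take exponentially many samples when the separation is below $\sqrt{4/3}=1.1547\ldots$ times the Abbe limit, and takes polynomial time when it is above $1.530\ldots$ times the Abbe limit. Hockmann and Kunis later showed that the problem is well-conditioned above the Rayleigh criterion $1.2196\ldots$. We prove that the transition takes place at a single separation $\gamma^*$. Above it, any fixed accuracy in transportation distance can be reached with $O(k)$ samples in polynomial time. Below it, some fixed accuracy requires $\exp(\Omega(\sqrt k))$ samples. We also prove that
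\[
1.1574\ldots=\sqrt{10-5\sqrt3}\ \le\ \gamma^*\ <\ j_{1,1}/\pi=1.2196\ldots,
\]
so the diffraction limit is neither $\sqrt{4/3}$ nor the Rayleigh criterion. Starting at a separation strictly below the Rayleigh criterion, our algorithm is polynomial in all parameters and reaches accuracy $\epsilon$ with the optimal number $O(k/\epsilon^2)$ of samples.
\end{abstract}

\section{Introduction}

A point source seen through a circular aperture appears as an \emph{Airy disk}. Its photons land around the position of the source with density
\[
A_\sigma(x)=\frac1{\pi\sigma^2}\left(\frac{J_1(|x|/\sigma)}{|x|/\sigma}\right)^2,\qquad x\in\R^2,
\]
where $J_1$ is a Bessel function and $\sigma$ is determined by the instrument. Since the nineteenth century, opticians have used rules of thumb for how far apart such disks must be in order to be resolved. The best known are the Abbe limit $\pi\sigma$ and the Rayleigh criterion $j_{1,1}\sigma\approx1.22\,\pi\sigma$, where $j_{a,n}$ is the $n$-th positive zero of $J_a$. We set $\sigma=1/\pi$ and write $A=A_{1/\pi}$, so that all lengths are multiples of the Abbe limit.

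Chen and Moitra \cite{CM} recast resolution as the task of learning a mixture model. The sources form a probability measure $\mu=\sum_{i\le k}\lambda_i\delta_{x_i}$, and we observe independent samples from $\rho=A*\mu$. They proved that $\exp(\Omega(\sqrt k))$ samples can be necessary at any separation below $\sqrt{4/3}$, and they gave a polynomial-time algorithm for any separation above $2j_{0,1}/\pi=1.530\ldots$. Closing this gap was their main open problem.

The gap contains two natural candidates for the answer. One is $\sqrt{4/3}$ itself, which comes from the triangular lattice, the densest packing of the plane. The other is the Rayleigh criterion, above which the problem is now known to be well-conditioned \cite{HK,Hoc}. This leads us to ask:

\begin{quote}
\emph{Is there one separation at which resolution passes from statistically infeasible to computationally efficient? If so, is it either of these two numbers?}
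\end{quote}

We show that there is such a separation, and that it lies strictly between them.

\subsection{Overview of Results}

Call a set \emph{$\Delta$-separated} if its points are at mutual distance at least $\Delta$. Call a measure $\Delta$-separated if it is nonnegative and its support is $\Delta$-separated. Our first result says that the triangular lattice is not the hardest configuration.

\begin{thm}[Informal, see Theorem~\ref{thm:lower}]\label{thm:i-lower}
Let $\lb=\sqrt{10-5\sqrt3}>\sqrt{4/3}$. For every $0<\epsilon<1$ and all large $k$, there are two $(1-\epsilon)\lb$-separated superpositions of at most $k$ Airy disks that take $\exp(\Omega(\epsilon\sqrt k))$ samples to tell apart, although every center of one is at least a third of the separation away from every center of the other.
\end{thm}

Our second result lowers the separation needed for efficient learning from $1.530\ldots$ to below the Rayleigh criterion. We measure error by the transportation distance with cost $\min(|x-y|,2)$, which lets us work with no assumption on the intensities.

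\begin{thm}[Informal, see Theorem~\ref{thm:rayleigh}]\label{thm:i-rayleigh}
There is a constant $\ub<j_{1,1}/\pi$ such that $\ub$-separated superpositions of $k$ Airy disks can be learned to error $\epsilon$ in polynomial time from $O(k/\epsilon^2)$ samples. If all intensities are at least $\lambda$, then $\poly(k,1/\lambda,1/\epsilon)$ samples and polynomial time suffice to recover every center and every intensity to within $\epsilon$.
\end{thm}

The bound $k/\epsilon^2$ is optimal even if the centers are known in advance. Our third result gives upper and lower bounds that meet. They meet at the separation where exact ambiguity disappears for superpositions with infinitely many disks.

\begin{defn}\label{def:gamma}
Let $\gamma^*$ be the supremum of all $\Delta$ for which there are distinct $\Delta$-separated probability measures $\mu,\mu'$, possibly with infinitely many atoms, such that $A*\mu=A*\mu'$.
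\end{defn}

\begin{thm}[Informal, see Theorems~\ref{thm:sharp} and~\ref{thm:lower}]\label{thm:i-sharp}
We have $\lb\le\gamma^*<\ub$. If $\Delta>\gamma^*$, then for every fixed $\epsilon>0$, $\Delta$-separated superpositions of $k$ Airy disks can be learned to error $\epsilon$ in polynomial time from $O(k)$ samples. If $\Delta<\gamma^*$, then for some fixed $\epsilon>0$ this task requires $\exp(\Omega(\sqrt k))$ samples.
\end{thm}

Thus at fixed accuracy there is no interval of separations with intermediate sample complexity, and the statistical and computational thresholds coincide. We do not determine the exact value of $\gamma^*$, and we have not computed the gap between $\ub$ and $j_{1,1}/\pi$. For $\gamma^*<\Delta<\ub$ the dependence on $\epsilon$ comes from a compactness argument and is not explicit.

We now describe the techniques. The hard instance consists of the vertices of the snub square tiling and their mirror image. This is a looser packing than the triangular lattice, but its symmetry hides its handedness from all low frequencies.

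For the upper bound we need an Ingham-type inequality for the difference $\mu-\mu'$ of two separated measures. The support of this difference is not separated, and an atom of $\mu$ can interact with several atoms of $\mu'$. We use a known extremal function, and observe that it is the convolution of a nonnegative function with the indicator of a disk. Above the Rayleigh criterion the disks around the atoms of $\mu'$ do not overlap, and this controls all the interactions at once. To go lower, we let the disks overlap to depth $h$. This saves $\Theta(h)$ in separation and costs only $O(h^{3/2})$ in bandwidth, the area of the overlap.

Finally, we give a general way to turn a stability estimate into an algorithm. It solves the problem by exhaustive search in windows of constant size, subtracts the estimated leakage between windows, and repeats. This reduction loses arbitrarily little separation, which is why it reaches $\gamma^*$.

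\subsection{Related Work}

\paragraph{Conditioning of super-resolution}
In one dimension the sharp threshold is due to Moitra \cite{Moi}. Diederichs \cite{Die} proved stability estimates for the difference of two separated measures by grouping nearby atoms into pairs, a device we use in Lemma~\ref{lem:clusters}. Apart from \cite{CM}, the work closest to ours is that of Hockmann and Kunis \cite{HK} and Hockmann \cite{Hoc}, who established well-conditioning above the Rayleigh criterion. In particular, \cite{Hoc} bounds the Fisher information of noisy Fourier measurements from below at every separation greater than $j_{1,1}/\pi$, and places the transition in conditioning between $\sqrt{4/3}$ and $j_{1,1}/\pi$. The function $\varphi$ in Section~\ref{sec:rayleigh} is the one they use, and it appears earlier in bounds for sphere packing \cite{CE}. What we add is the packing argument, which compares two arbitrary separated measures, and the passage below $j_{1,1}/\pi$. Ingham inequalities for the vertex sets of tilings, including the snub square tiling, are studied in \cite{KLL}.

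\paragraph{Algorithms}
Convex programming \cite{CF} and, recently, Gradient-MUSIC \cite{FL} recover planar point sources whose separation is a large enough constant multiple of the inverse bandwidth. To our knowledge, $2j_{0,1}/\pi$ was the smallest separation at which Airy superpositions were known to be learnable in polynomial time. Our iteration is in the spirit of Gerchberg's extrapolation method \cite{Ger} and of iterative hard thresholding \cite{BD}. The idea of deducing stability from uniqueness by taking weak limits goes back to Beurling's work on sampling \cite{Beu}.

\subsection{Roadmap}
Section~\ref{sec:preview} presents the snub square construction and proves $\gamma^*\ge\lb$. Section~\ref{sec:prelim} fixes the model and notation. Section~\ref{sec:algo} contains the algorithm and the two stability estimates behind it. Section~\ref{sec:lower} proves the sample complexity lower bounds, and Section~\ref{sec:conclusion} lists what remains open.

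\section{Lower Bound Preview}\label{sec:preview}

Write $B(x,r)$ for the closed disk of radius $r$ about $x$, and let $B(r)=B(0,r)$. Our Fourier transform is $\wh\nu(\omega)=\int e^{-2\pi i\langle\omega,x\rangle}\,d\nu(x)$. The function $\wh A$ is positive for $|\omega|<1$ and zero elsewhere (Fact~\ref{fact:airy}). So two probability measures satisfy $A*\mu=A*\mu'$ exactly when $\wh\mu=\wh{\mu'}$ on $B(1)$.

Let $p=(\sqrt3-1)/4$, $q=1/2-p$ and $d_0=\sqrt{2-\sqrt3}$. Define
\[
P=\{(p,q),\,(-q,p),\,(-p,-q),\,(q,-p)\},\qquad X=P+\Z^2,
\]
and let $X'$ be the reflection of $X$ in the horizontal axis. The set $X$ is the vertex set of a snub square tiling with edge length $d_0$.

\begin{lem}\label{lem:snub}
The sets $X$ and $X'$ are $d_0$-separated, and their distance from each other exceeds $d_0/3$. The Fourier transform of $\sum_{x\in X}\delta_x-\sum_{x\in X'}\delta_x$ vanishes on the open disk of radius $\sqrt5$.
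\end{lem}

\begin{proof}
Both sets are invariant under $\Z^2$ and under the quarter turn about the origin, so it suffices to measure distances from $(p,q)$. Modulo $\Z^2$, its differences with the other points of $P$ are
\[
(\tfrac12,\,q-p),\qquad(2p,\,-2p),\qquad(p-q,\,\tfrac12).
\]
These vectors lie in $[-\frac12,\frac12]^2$, so they are shortest in their cosets. Since $q-p=1-\sqrt3/2$, each has squared length $2-\sqrt3<1$. This proves the separation. The differences with the four reflected points are, modulo $\Z^2$,
\[
(0,-2p),\qquad(\tfrac12,\tfrac12),\qquad(2p,0),\qquad(p-q,\,q-p).
\]
The shortest has length $\sqrt2(q-p)=0.189\ldots$, while $d_0/3=0.172\ldots$.

Let $S(n)=\sum_{x\in P}e^{-2\pi i\langle n,x\rangle}$ and $\bar n=(n_1,-n_2)$. By Poisson summation, the Fourier transform in question is $\sum_{n\in\Z^2}(S(n)-S(\bar n))\delta_n$. Every $n\in\Z^2$ with $|n|^2<5$ lies on a coordinate axis or a diagonal. For such $n$, the vector $\bar n$ is obtained from $n$ by quarter turns. As $S$ is invariant under quarter turns, $S(n)=S(\bar n)$.
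\end{proof}

To obtain probability measures we multiply by a band-limited window.

\begin{fact}\label{fact:window}
For every $\eta>0$ there is an everywhere positive Schwartz function $w$ with $\wh w$ supported in $B(\eta)$.
\end{fact}

\begin{proof}
Take $f\ne0$ with $\wh f$ smooth and supported in $B(\eta/2)$, and convolve $|f|^2$ with a Gaussian.
\end{proof}

\begin{lem}\label{lem:window}
Let $\mu\ne\mu'$ be $\Delta$-separated measures whose weights grow at most polynomially. Suppose that the distribution $\wh\mu-\wh{\mu'}$ vanishes on the open disk of radius $R$. Then for every $0<\gamma<\Delta R$ there are distinct $\gamma$-separated probability measures whose Fourier transforms agree on $B(1)$, and whose supports are those of $\mu$ and $\mu'$ dilated by $\gamma/\Delta$. In particular, $\gamma^*\ge\Delta R$.
\end{lem}

\begin{proof}
Let $R'=\gamma/\Delta$ and take $w$ from Fact~\ref{fact:window} with $\eta=(R-R')/2$. The measures $w\mu$ and $w\mu'$ are finite and distinct. The Fourier transform of their difference is $\wh w*(\wh\mu-\wh{\mu'})$, which vanishes on $B(R')$. Evaluating at $0$ shows that they have the same mass, and this mass is positive because they are distinct. Divide by it and apply the dilation $x\mapsto R'x$.
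\end{proof}

Together, the two lemmas give
\begin{equation}\label{eq:gammalower}
\gamma^*\ge\sqrt5\,d_0=\sqrt{10-5\sqrt3}=\lb.
\end{equation}
The inequality $\lb^2>4/3$ is equivalent to $26>15\sqrt3$, that is, to $676>675$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Generative Model}
A \emph{superposition of $k$ Airy disks} is a density $\rho=A*\mu$, where $\mu=\sum_{i\le k}\lambda_i\delta_{x_i}$ is a probability measure. The $x_i$ are its \emph{centers} and the $\lambda_i$ its \emph{intensities}. As in \cite{CM}, a \emph{$\varsigma$-granular sample} is a sample from $\rho$ that has been displaced arbitrarily by at most $\varsigma$. The learner is given an upper bound $k$ on the number of centers and a radius $\rad\ge1$ such that they lie in $B(\rad)$.

\paragraph{Bessel Functions}
We use the following standard facts \cite{Wat}. We have $J_0'=-J_1$ and $J_0(j_{1,1})<0$. The function $J_1$ is positive on $(0,j_{1,1})$, its zeros are simple, and $j_{1,1}=3.83\ldots$, $j_{1,2}=7.01\ldots$. As $r\to\infty$,
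\begin{equation}\label{eq:asymp}
J_1(r)=\sqrt{2/(\pi r)}\,\big(\cos(r-3\pi/4)+O(1/r)\big).
\end{equation}
The indicator of the unit disk has Fourier transform $J_1(2\pi|\omega|)/|\omega|$.

\begin{fact}\label{fact:airy}
We have $\wh A(\omega)=\frac2\pi\big(\arccos|\omega|-|\omega|\sqrt{1-|\omega|^2}\big)$ on $B(1)$, and $\wh A=0$ elsewhere. Moreover $\int_{|x|>r}A=O(1/r)$.
\end{fact}

The formula is derived in \cite[Section 3]{CM}, and the tail bound follows from \eqref{eq:asymp}.

\paragraph{Estimation Accuracy}
For a finite signed measure $\nu$, let
\[
\norm\nu_W=\sup\Big\{\int f\,d\nu:\ |f|\le1,\ f\text{ is $1$-Lipschitz}\Big\}.
\]
For probability measures, $\norm{\mu-\mu'}_W$ is the transportation distance of the introduction, by Kantorovich duality.

\begin{fact}\label{fact:vector}
Let $x\mapsto H_x$ be an $M$-Lipschitz map from $\R^2$ to a real normed space, with $\norm{H_x}\le M$ for all $x$. Then $\norm{\int H_x\,d\nu(x)}\le M\norm\nu_W$ for every finitely supported $\nu$.
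\end{fact}

\begin{proof}
Compose $H$ with an arbitrary linear functional of norm one and use the definition of $\norm\cdot_W$.
\end{proof}

Following \cite{CM}, an estimate of the parameters is \emph{$(\epsilon_1,\epsilon_2)$-accurate} if, after relabeling, every center is correct to within $\epsilon_1$ and every intensity to within $\epsilon_2$. Accuracy in $\norm\cdot_W$ implies accuracy in this sense.

\begin{lem}\label{lem:round}
Let $\mu$ be a $1$-separated probability measure with all intensities at least $\lambda$, and let $0<\epsilon_1\le1/5$. Given a finitely supported $\tilde\mu\ge0$ with $\norm{\tilde\mu-\mu}_W\le\min(\lambda\epsilon_1/7,\epsilon_2/4)$, one can compute an $(\epsilon_1,\epsilon_2)$-accurate estimate in polynomial time.
\end{lem}

\begin{proof}
Let $r=\epsilon_1/3$, so that $\norm{\tilde\mu-\mu}_W/r<\lambda/2$. Testing against $(1-|x-x_i|/r)_+$ gives $\tilde\mu(B(x_i,r))>\lambda/2$. Testing against $\min(1,\min_i|x-x_i|/r)$ shows that $\tilde\mu$ has mass less than $\lambda/2$ outside these disks.

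Call an atom $z$ of $\tilde\mu$ \emph{heavy} if $\tilde\mu(B(z,2r))\ge\lambda/2$. Then every $B(x_i,r)$ contains a heavy atom, and every heavy atom is within $3r=\epsilon_1$ of a center. So a maximal $\frac12$-separated set of heavy atoms consists of exactly one point $z_i\in B(x_i,\epsilon_1)$ for each $i$. We have $B(x_i,\frac14)\subset B(z_i,\frac12)\subset B(x_i,\frac34)$. Hence the indicator of $B(z_i,\frac12)$ lies between two $4$-Lipschitz functions with values in $[0,1]$ that equal $1$ at $x_i$ and $0$ at the other centers. It follows that $\tilde\mu(B(z_i,\frac12))$ is within $\epsilon_2$ of $\lambda_i$.
\end{proof}

\paragraph{Miscellaneous Notation}
For each $0<\beta<1$, fix a real radial Schwartz function $\psi=\psi_\beta$ such that $\wh\psi$ is a standard smooth cutoff, equal to $1$ on $B(\beta)$ and supported in $B((1+\beta)/2)$. A \emph{$\Delta$-difference} is the difference of two finitely supported $\Delta$-separated measures. Multiplication by a nonnegative function preserves both $\Delta$-separated measures and $\Delta$-differences. We write $a\lesssim b$ for $a=O(b)$. Implied constants never depend on $k$ or on the measures involved.

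\section{Learning Superpositions of Airy Disks}\label{sec:algo}

This section proves the following two theorems. In both, $\mu$ is a probability measure with at most $k$ atoms, all in $B(\rad)$, and $\epsilon,\delta\in(0,1/2)$. An algorithm \emph{learns $\mu$ from $N$ samples} if, given $N$ samples from $A*\mu$ of granularity at most $N^{-1/2}$, it outputs a finitely supported $\tilde\mu\ge0$ that satisfies $\norm{\tilde\mu-\mu}_W\le\epsilon$ with probability at least $1-\delta$.

\begin{thm}\label{thm:rayleigh}
There are an absolute constant $\ub$ with $\gamma^*<\ub<j_{1,1}/\pi$ and an algorithm that learns every $\ub$-separated $\mu$ from $O(k\log(1/\delta)/\epsilon^2)$ samples in time $\poly(k,\rad,1/\epsilon,\log(1/\delta))$.

In particular, if all intensities are at least $\lambda$ and $\epsilon_1\le1/5$, then
\[
N=O\left(\frac{k\log(1/\delta)}{\min(\lambda\epsilon_1,\epsilon_2)^2}\right)
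\]
samples and time $\poly(N,\rad)$ give an $(\epsilon_1,\epsilon_2)$-accurate estimate with probability at least $1-\delta$.
\end{thm}

\begin{thm}\label{thm:sharp}
For every $\Delta>\gamma^*$ and every $\epsilon$, there are a constant $C=C(\Delta,\epsilon)$ and an algorithm that learns every $\Delta$-separated $\mu$ from at most $Ck\log(1/\delta)$ samples in time $C\cdot\poly(k,\rad,\log(1/\delta))$. The degree of the polynomial is an absolute constant.
\end{thm}

To see that $k/\epsilon^2$ is optimal, fix $k\ge2$ known centers at mutual distance at least $2$. Then $\norm\cdot_W$ is the $\ell_1$ distance between intensity vectors, and samples from $A*\mu$ can be simulated from samples from $\mu$. So the standard $\Omega(k/\epsilon^2)$ lower bound for learning a distribution on $k$ points applies.

\subsection{Reduction to a Stability Estimate}\label{sec:reduce}

\begin{defn}
Let $\Delta\ge1$, $0<\beta<1$ and $\tau\ge0$. The pair $(\Delta,\beta)$ is \emph{$\tau$-stable} if there is a constant $K>0$ such that
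\begin{equation}\label{eq:stable}
\norm{\mu-\mu'}_W\le\tau\,\mu(\R^2)+K\norm{\psi_\beta*(\mu-\mu')}_1
\end{equation}
for all finitely supported $\Delta$-separated measures $\mu,\mu'$, of any total mass.
\end{defn}

Suppose that $(\Delta',\beta)$ is $\tau$-stable and that the unknown $\mu$ is $\Delta$-separated for some $\Delta>\Delta'$. In this subsection implied constants may depend on $\beta$ and $K$. We assume access to a function $\Phi$ that is close to $\psi*\mu$ in $L^2$. Section~\ref{sec:estimate} constructs $\Phi$ from samples.

Let $\chi(x)=(1-|x_1|)_+(1-|x_2|)_+$. For an integer $L\ge1$ and $t\in\Z^2$, let $\chi_t(x)=\chi(x/L-t)$. This function is supported in the \emph{window} $U_t=L(t+[-1,1]^2)$. The $\chi_t$ sum to $1$, at most four of them are nonzero at any point, and
\begin{equation}\label{eq:tent}
\sum_t|\chi_t(x)-\chi_t(z)|\le3|x-z|/L.
\end{equation}
We first bound the leakage between windows.

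\begin{lem}\label{lem:leak}
There is a constant $C_\psi$, depending only on $\psi$, such that every finitely supported signed measure $\nu$ satisfies
\[
\sum_t\norm{\chi_t\cdot(\psi*\nu)-\psi*(\chi_t\nu)}_1\le\frac{C_\psi}L\norm\nu_W.
\]
\end{lem}

\begin{proof}
Define $H_x\in L^1(\Z^2\times\R^2)$ by $H_x(t,z)=(\chi_t(z)-\chi_t(x))\psi(z-x)$. The left side equals $\norm{\int H_x\,d\nu(x)}$. By \eqref{eq:tent}, $\norm{H_x}\le\frac3L\int|z||\psi(z)|\,dz$. Next,
\[
(H_x-H_{x'})(t,z)=(\chi_t(z)-\chi_t(x))\big(\psi(z-x)-\psi(z-x')\big)+(\chi_t(x')-\chi_t(x))\psi(z-x').
\]
For $|x-x'|\le1$ this has norm at most $\frac3L|x-x'|\int\big((1+|z|)|\nabla\psi|+|\psi|\big)$. Now apply Fact~\ref{fact:vector}.
\end{proof}

Set $L=\lceil4KC_\psi\rceil$. Let $\zeta\le(\Delta-\Delta')/2$ be the reciprocal of an integer greater than one. The set $\mathcal C_t$ of \emph{candidates} for window $t$ consists of the measures $s\cdot m$, where $s\in(\zeta/k)\Z\cap[0,1]$ and $m$ is $\Delta'$-separated, with atoms in $U_t\cap\zeta\Z^2$ and weights in $\zeta\Z\cap[0,1]$. A candidate has $O(L^2)$ atoms, so $|\mathcal C_t|\le k(L/\zeta)^{O(L^2)}$.

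\begin{alg}[\textsc{LocalFit}]
Use only the windows that meet $B(\rad)$. Start from $\mu_0=0$. For $n=0,\dots,\lceil\log_2(1/\zeta)\rceil-1$, do the following.
\begin{enumerate}
\item For each window, form the target $\Phi_t=\psi*(\chi_t\mu_n)+\chi_t\cdot(\Phi-\psi*\mu_n)$.
\item For each window and each $m\in\mathcal C_t$, compute the cost $c_t(m)=\norm{\psi*m-\Phi_t}_1$ to within $\zeta/k$.
\item Choose $m_t\in\mathcal C_t$ to minimize the total computed cost, subject to at most $4k$ of the $m_t$ being nonzero. To do this, find the best candidate in each window and keep the $4k$ that improve most on the zero measure.
\item Set $\mu_{n+1}=\sum_tm_t$.
\end{enumerate}
Output the last iterate $\tilde\mu$.
\end{alg}

The iterates need not be separated, since we apply \eqref{eq:stable} to one window at a time.

\begin{lem}\label{lem:localfit}
\textsc{LocalFit} satisfies $\norm{\tilde\mu-\mu}_W\le2\tau+O\big(\sqrt k\,\norm{\Phi-\psi*\mu}_2+\zeta\big)$.
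\end{lem}

\begin{proof}
Write $e=\Phi-\psi*\mu$ and $\nu_n=\mu-\mu_n$, and fix a round $n$. Let $I$ be the set of $t$ for which $m_t\ne0$ or $\chi_t\mu\ne0$. At most $4k$ of the measures $\chi_t\mu$ are nonzero, so $|I|\le8k$.

We first compare the chosen candidates with the truth. Write each nonzero $\chi_t\mu$ as its mass $s_t$ times a probability measure. Round $s_t$ and the weights down, and move each atom to a nearest point of $U_t\cap\zeta\Z^2$. Since $2\zeta\le\Delta-\Delta'$, this gives a candidate $m_t^\circ$, and $\norm{m_t^\circ-\chi_t\mu}_W\lesssim\zeta s_t+\zeta/k$. Put $m_t^\circ=0$ in the other windows. By Fact~\ref{fact:vector}, convolution with $\psi$ is bounded from $\norm\cdot_W$ to $L^1$. The family $(m_t^\circ)$ is feasible in Step 3 and agrees with $(m_t)$ outside $I$. Therefore
\[
\sum_{t\in I}c_t(m_t)\le\sum_{t\in I}c_t(m_t^\circ)+16\zeta\le\sum_{t\in I}c_t(\chi_t\mu)+O(\zeta).
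\]
Now apply \eqref{eq:stable} to each pair $\chi_t\mu,m_t$ and sum over $I$:
\begin{equation}\label{eq:step}
\norm{\nu_{n+1}}_W\le\tau+K\sum_{t\in I}\big(c_t(\chi_t\mu)+c_t(m_t)\big)\le\tau+2K\sum_{t\in I}c_t(\chi_t\mu)+O(\zeta).
\end{equation}
By the definition of the target,
\[
\Phi_t-\psi*(\chi_t\mu)=\chi_te+\big[\chi_t\cdot(\psi*\nu_n)-\psi*(\chi_t\nu_n)\big].
\]
The windows in $I$ cover area at most $32kL^2$, so $\sum_{t\in I}\norm{\chi_te}_1\le6L\sqrt k\norm e_2$ by Cauchy--Schwarz. Lemma~\ref{lem:leak} bounds the bracketed terms. Since $2KC_\psi/L\le1/2$, \eqref{eq:step} becomes
\[
\norm{\nu_{n+1}}_W\le\tfrac12\norm{\nu_n}_W+\tau+O(\sqrt k\norm e_2+\zeta).
\]
The lemma follows by iterating from $\norm{\nu_0}_W=1$.
\end{proof}

\subsection{Stability Below the Rayleigh Criterion}\label{sec:rayleigh}

For a finitely supported signed measure $\nu$ and a continuous function $f$, define
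\[
\norm\nu_*^2=\int\frac{|\wh\nu(\omega)|^2}{(1+|\omega|)^8}\,d\omega,\qquad Q_f(\nu)=\iint f(x-y)\,d\nu(x)\,d\nu(y).
\]
The main result of this subsection is an Ingham-type inequality.

\begin{thm}\label{thm:ingham}
There is an absolute constant $1<\gamma_0<j_{1,1}/\pi$ such that for every $\Delta>0$ and every $\Delta$-difference $\nu$,
\[
\norm\nu_*^2\le C(\Delta)\int_{B(\gamma_0/\Delta)}|\wh\nu|^2.
\]
\end{thm}

Until the end of its proof, all implied constants are absolute.

\subsubsection{Pairing Nearby Atoms}

Let $\nu$ be a $1$-difference. Pair two of its atoms if they are at distance less than $1/2$. Paired atoms have opposite signs. No atom has two partners, since these would have the same sign and be at distance less than $1$. So $\nu=\sum_\alpha\nu_\alpha$, where each \emph{cluster} $\nu_\alpha$ has one or two atoms and different clusters are at distance at least $1/2$. Choose an atom $x_\alpha$ in each cluster.

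\begin{lem}\label{lem:clusters}
Every $1$-difference $\nu$ satisfies:
\begin{enumerate}
\item[(a)] $\sum_\alpha\norm{\nu_\alpha}_W^2\lesssim\norm\nu_*^2$;
\item[(b)] $|Q_f(\nu)|\lesssim\norm f_{C^2}\norm\nu_*^2$ for every $f\in C^2(\R^2)$ supported in $B(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\nu_\alpha=a_\alpha\delta_{x_\alpha}+b_\alpha(\delta_{y_\alpha}-\delta_{x_\alpha})$, where $y_\alpha$ is the other atom if there is one, and $y_\alpha=x_\alpha$, $b_\alpha=0$ otherwise. Put $v_\alpha=b_\alpha(y_\alpha-x_\alpha)$. Then $\norm{\nu_\alpha}_W\le|a_\alpha|+|v_\alpha|$, so it suffices to bound $E=\sum_\alpha(a_\alpha^2+|v_\alpha|^2)$.

Take smooth functions $\theta_\alpha$ that equal $1$ on the atoms of $\nu_\alpha$, are supported within $1/5$ of them, and have uniformly bounded derivatives up to order four. Their supports are disjoint. So the function
\[
u(x)=\sum_\alpha\theta_\alpha(x)\big(a_\alpha+\langle v_\alpha,x-x_\alpha\rangle\big)
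\]
has squared Sobolev norm $\int|\wh u|^2(1+|\omega|)^8\lesssim E$. Also $\int u\,d\nu=E$. Fourier inversion and Cauchy--Schwarz give $E\lesssim\sqrt E\,\norm\nu_*$.

(b) The function $f*\nu_{\alpha'}$ and its gradient are bounded by $O(\norm f_{C^2}\norm{\nu_{\alpha'}}_W)$. Hence the pair $(\alpha,\alpha')$ contributes $O(\norm f_{C^2}\norm{\nu_\alpha}_W\norm{\nu_{\alpha'}}_W)$ to $Q_f(\nu)$. It contributes nothing unless $|x_\alpha-x_{\alpha'}|\le3$, which for each $\alpha$ leaves $O(1)$ choices of $\alpha'$. Sum over the pairs and apply (a).
\end{proof}

\subsubsection{A Packing Argument}

\begin{defn}
A continuous even function $f\ge0$ is a \emph{$\Delta$-packing kernel} if $f(x)=0$ for $|x|\ge\Delta$, and $\sum_{y\in Y}f(y)\le f(0)$ for every $\Delta$-separated set $Y$.
\end{defn}

\begin{lem}\label{lem:schur}
If $f$ is a $\Delta$-packing kernel and $\nu$ is a $\Delta$-difference, then $Q_f(\nu)\ge0$.
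\end{lem}

\begin{proof}
This is Schur's test. Write $\nu=\sum_ia_i\delta_{x_i}-\sum_lb_l\delta_{y_l}$, where $\{x_i\}$ and $\{y_l\}$ are $\Delta$-separated. Then
\[
Q_f(\nu)=f(0)\Big(\sum_ia_i^2+\sum_lb_l^2\Big)-2\sum_{i,l}a_ib_lf(x_i-y_l).
\]
Every row and every column of the nonnegative matrix $(f(x_i-y_l))$ has sum at most $f(0)$. Now use $2a_ib_l\le a_i^2+b_l^2$.
\end{proof}

Let $D=B(1)$, $j=j_{1,1}$ and $\kappa=j/(2\pi)$, so that the Rayleigh criterion is $2\kappa$. As in \cite{CE,HK}, define
\[
\varphi(x)=\Big(1-\frac{J_0(j|x|)}{J_0(j)}\Big)\one_D(x).
\]
Since $J_0$ decreases on $[0,j]$ to a negative value, $\varphi$ is positive in the interior of $D$. Since $J_0'(j)=0$, both $\varphi$ and $\nabla\varphi$ vanish on the boundary. So $\nabla\varphi$ is Lipschitz on $\R^2$, and Bessel's equation gives $\varphi+j^{-2}(\partial_1^2+\partial_2^2)\varphi=\one_D$ as distributions. Taking Fourier transforms,
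\begin{equation}\label{eq:phihat}
\Big(1-\frac{|\omega|^2}{\kappa^2}\Big)\wh\varphi(\omega)=\wh{\one_D}(\omega)=\frac{J_1(2\pi|\omega|)}{|\omega|}.
\end{equation}
The function $\wh\varphi$ is real, bounded and continuous. It has no zero in $B(3\kappa/2)$, because $j$ is a simple zero of $J_1$ and $j_{1,2}>3j/2$.

Our kernel is
\[
F(x)=(\varphi*\one_D)(x)=\int_{D+x}\varphi.
\]
If $Y$ is $2$-separated, the disks $D+y$ for $y\in Y$ have disjoint interiors, so $\sum_{y\in Y}F(y)\le\int\varphi=F(0)$. Thus \emph{$F$ is a $2$-packing kernel}. By \eqref{eq:asymp} and \eqref{eq:phihat}, $\wh F$ is integrable and
\begin{equation}\label{eq:QF}
Q_F(\nu)=\kappa^{-2}\int(\kappa^2-|\omega|^2)\,\wh\varphi^{\,2}\,|\wh\nu|^2\,d\omega.
\end{equation}
We will combine this with the following observation. If $0<S<R$ and $u\ge0$ is integrable, then
\begin{equation}\label{eq:markov}
\int(S^2-|\omega|^2)\,u\ge0\quad\Longrightarrow\quad(R^2-S^2)\int u\le\int(R^2-|\omega|^2)\,u\le R^2\int_{B(R)}u.
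\end{equation}

\begin{lem}\label{lem:coercive}
Every $\frac74$-difference $\nu$ satisfies $\norm\nu_*^2\lesssim\int\wh\varphi^{\,2}|\wh\nu|^2$.
\end{lem}

\begin{proof}
Let $r\in[\frac34,\frac78]$. The image of $\nu$ under $x\mapsto x/r$ is a $2$-difference. Lemma~\ref{lem:schur}, \eqref{eq:QF} and a change of variables give
\[
\int(\kappa^2/r^2-|\omega|^2)\,\wh\varphi(r\omega)^2|\wh\nu(\omega)|^2\,d\omega\ge0.
\]
Apply \eqref{eq:markov} with $S=4\kappa/3\ge\kappa/r$ and $R=3\kappa/2$. Since $\wh\varphi$ is bounded and has no zero in $B(3\kappa/2)$,
\[
\int\wh\varphi(r\omega)^2|\wh\nu(\omega)|^2\,d\omega\lesssim\int_{B(3\kappa/2)}|\wh\nu|^2\lesssim\int\wh\varphi^{\,2}|\wh\nu|^2.
\]
Now integrate over $r$. The function $\omega\mapsto\int_{3/4}^{7/8}\wh\varphi(r\omega)^2\,dr$ is continuous and positive, and by \eqref{eq:asymp} and \eqref{eq:phihat} it is $\Omega(|\omega|^{-7})$ for large $|\omega|$. It is therefore at least a constant times $(1+|\omega|)^{-8}$ everywhere.
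\end{proof}

\subsubsection{Letting the Disks Overlap}

The next lemma shrinks the support of $F$ by $h$ while changing $F$ by much less than $h$.

\begin{lem}\label{lem:truncate}
For all sufficiently small $h>0$ there is a $(2-h)$-packing kernel $F_h$ with $\norm{F-F_h}_{C^2}\lesssim h^{3/2}$.
\end{lem}

\begin{proof}
We begin with two estimates on $F$. For a multi-index $a$ with $|a|\le2$, the derivative $\partial^aF(x)=\int_{D+x}\partial^a\varphi$ is continuous, and $|\partial^a\varphi(z)|\lesssim(1-|z|)^{2-|a|}$ inside $D$. If $|x|=2-u$ with $0\le u\le2$, the lens $D\cap(D+x)$ has area $O(u^{3/2})$, and its points satisfy $1-|z|\le u$. Hence
\begin{equation}\label{eq:edge}
|\partial^aF(x)|\lesssim(2-|x|)_+^{7/2-|a|}\qquad(|a|\le2).
\end{equation}
Next let $0<|x|=s\le1$. Consider the points $rv$, where $v$ is a unit vector with $\langle v,x\rangle\le-s/2$ and $1-s/2<r<1-s/4$. They lie outside $D+x$, because $|rv-x|\ge\langle rv-x,v\rangle>1$. They fill an area $\Omega(s)$. On them $\varphi=\Omega(s^2)$, because $\varphi$ is positive inside $D$ and its second radial derivative tends to $j^2>0$ at the boundary. So for an absolute constant $c>0$,
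\begin{equation}\label{eq:peak}
F(0)-F(x)=\int_{D\setminus(D+x)}\varphi\ge c|x|^3\qquad(|x|\le1).
\end{equation}

Fix a smooth $\theta:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $h\le1/4$ define
\[
F_h(x)=F(x)\,\theta\Big(\frac{2-h-|x|}h\Big).
\]
Then $0\le F_h\le F$, $F_h(0)=F(0)$, and $F_h$ vanishes for $|x|\ge2-h$. The difference $F-F_h$ is supported where $2-2h\le|x|\le2$, and there the derivatives of order $i\le2$ of the cutoff are $O(h^{-i})$. So \eqref{eq:edge} gives $\norm{F-F_h}_{C^2}\lesssim h^{3/2}$. Since $\theta(v)\lesssim\min(1,v)^{7/2}$ for $v\ge0$, \eqref{eq:edge} also gives
\begin{equation}\label{eq:edgeh}
F_h(x)\lesssim(2-h-|x|)_+^{7/2},\qquad\text{uniformly in }h.
\end{equation}

It remains to show that $\sum_{y\in Y}F_h(y)\le F(0)$ for every $(2-h)$-separated $Y$. We may assume $Y\subset B(2)$, so that $|Y|=O(1)$.

Suppose first that $Y$ has a point of norm $s\le1$. The other points have norm at least $2-h-s$, so by \eqref{eq:peak} and \eqref{eq:edgeh},
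\[
\sum_{y\in Y}F_h(y)\le F(0)-cs^3+O(s^{7/2}).
\]
This is at most $F(0)$ whenever $s\le s_0$, where $s_0>0$ does not depend on $h$.

Now consider sets all of whose points have norm greater than $s_0$. We claim that for small $h$ they even satisfy $\sum_{y\in Y}F(y)\le F(0)$. If not, take counterexamples with $h\to0$ and pass to a convergent subsequence. The limit is a finite $2$-separated set $Y$ with $0\notin Y$ and $\sum_{y\in Y}\int_{D+y}\varphi\ge\int\varphi$. The closed disks $D+y$ have disjoint interiors and $\varphi$ is positive inside $D$, so these disks cover $D$. Pick one that meets the interior of $D$. It is not equal to $D$, so an arc of its boundary lies in the interior of $D$. Each of the other disks touches this arc in at most one point. Hence some point of $D$ just outside the arc is uncovered, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ingham}]
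Let $h\le1/4$ be small enough for Lemma~\ref{lem:truncate}, and let $\nu$ be a $(2-h)$-difference. Lemma~\ref{lem:schur} gives $Q_{F_h}(\nu)\ge0$. So by Lemmas~\ref{lem:clusters}(b) and~\ref{lem:coercive}, there is an absolute constant $C_1>0$ with
\[
Q_F(\nu)\ge Q_{F-F_h}(\nu)\ge-C_1h^{3/2}\int\wh\varphi^{\,2}|\wh\nu|^2.
\]
By \eqref{eq:QF}, this is the hypothesis of \eqref{eq:markov} for $u=\wh\varphi^{\,2}|\wh\nu|^2$ and $S=\kappa(1+C_1h^{3/2})^{1/2}$. Put $R=\kappa(1+C_1h^{3/2})>S$ and
\[
\gamma_0=(2-h)R=2\kappa\,(1-h/2)(1+C_1h^{3/2}).
\]
Fix $h$ so small that $C_1h^{3/2}\le h/2$. Then $1<7\kappa/4\le\gamma_0<2\kappa=j_{1,1}/\pi$. Lemma~\ref{lem:coercive} and \eqref{eq:markov} give
\[
\norm\nu_*^2\lesssim\int\wh\varphi^{\,2}|\wh\nu|^2\lesssim\int_{B(R)}|\wh\nu|^2.
\]
This is the theorem for $\Delta=2-h$. The general case follows by dilation, which changes $\norm\cdot_*$ by a factor bounded in terms of $\Delta$.
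\end{proof}

\begin{cor}\label{cor:stable}
If $\beta\Delta>\gamma_0$, then $(\Delta,\beta)$ is $0$-stable. Moreover, $\gamma^*\le\gamma_0$.
\end{cor}

\begin{proof}
Here constants may depend on $\Delta$ and $\beta$. Let $\nu$ be a $\Delta$-difference and let $R=\gamma_0/\Delta<\beta$. Take $w$ from Fact~\ref{fact:window} with $\eta=\beta-R$. For each cluster of $\nu$, let $w_\alpha(x)=w(x-x_\alpha)$.

For $|\omega|\le R$, the function $w_\alpha(x)e^{-2\pi i\langle\omega,x\rangle}$ has Fourier transform supported in $B(\beta)$. It is therefore unchanged by convolution with $\psi$, and so
\[
|\wh{w_\alpha\nu}(\omega)|=\Big|\int w_\alpha(x)e^{-2\pi i\langle\omega,x\rangle}(\psi*\nu)(x)\,dx\Big|\le\int w_\alpha|\psi*\nu|.
\]
The measure $w_\alpha\nu$ is a $\Delta$-difference, and $w_\alpha\nu_\alpha$ is one of its clusters. On $B(1)$ the function $1/w$ agrees with a bounded Lipschitz function, so $\norm{\nu_\alpha}_W\lesssim\norm{w_\alpha\nu_\alpha}_W$. Lemma~\ref{lem:clusters}(a) and Theorem~\ref{thm:ingham} now give
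\[
\norm{\nu_\alpha}_W\lesssim\norm{w_\alpha\nu}_*\lesssim\int w_\alpha|\psi*\nu|.
\]
The points $x_\alpha$ are $\frac12$-separated, so $\sum_\alpha w_\alpha\lesssim1$. Summing over $\alpha$ yields $\norm\nu_W\lesssim\norm{\psi*\nu}_1$, which is $0$-stability.

Both sides of this inequality are continuous in total variation. So it extends, by truncation, to differences of $\Delta$-separated probability measures with infinitely many atoms. If $\Delta>\gamma_0$ and two such measures satisfy $A*\mu=A*\mu'$, choose $\beta\in(\gamma_0/\Delta,1)$. Then $\psi*(\mu-\mu')=0$, and hence $\mu=\mu'$.
\end{proof}

\subsection{Stability Down to the Diffraction Limit}

\begin{lem}\label{lem:compact}
If $\beta\Delta>\gamma^*$, then $(\Delta,\beta)$ is $\tau$-stable for every $\tau>0$.
\end{lem}

\begin{proof}
Let $V(x)=(1+|x|)^{-3}$ and recall the function $\chi$ from Section~\ref{sec:reduce}. We have $\int V=\pi$ and $\int\chi=1$. We claim that there is a constant $K'$ such that
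\begin{equation}\label{eq:local}
\norm{\chi\cdot(\mu-\mu')}_W\le\frac\tau{2\pi}\int V\,d(\mu+\mu')+K'\int V\,|\psi*(\mu-\mu')|
\end{equation}
for all finitely supported $\Delta$-separated $\mu,\mu'$.

Suppose not. For each $n$, take $\mu_n,\mu_n'$ violating \eqref{eq:local} with $K'=n$, scaled so that $\int V\,d(\mu_n+\mu_n')=1$. Write $\nu_n=\mu_n-\mu_n'$. The left side of \eqref{eq:local} is bounded because $\chi\lesssim V$. Therefore
\[
\norm{\chi\nu_n}_W\ge\frac\tau{2\pi}\qquad\text{and}\qquad\int V|\psi*\nu_n|\to0.
\]
Along a subsequence, $V\mu_n\to V\mu$ and $V\mu_n'\to V\mu'$ against all continuous functions vanishing at infinity, where $\mu,\mu'\ge0$ and $\int V\,d(\mu+\mu')\le1$. The measure $\mu$ is $\Delta$-separated, since every point of its support is a limit of atoms of the $\mu_n$. Its weights grow at most like $1/V$. The same holds for $\mu'$. Let $\nu=\mu-\mu'$.

The measures $\chi\nu_n$ have bounded mass, live on a fixed compact set, and converge weakly to $\chi\nu$. By the Arzel\`a--Ascoli theorem they converge in $\norm\cdot_W$, so $\nu\ne0$. For each $z$, the function $\psi(z-\cdot)/V$ vanishes at infinity, so $\psi*\nu_n\to\psi*\nu$ pointwise. By Fatou's lemma $\psi*\nu=0$, and hence $\wh\nu$ vanishes on the open disk of radius $\beta$. Lemma~\ref{lem:window} then gives $\gamma^*\ge\beta\Delta$, a contradiction. This proves \eqref{eq:local}.

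By translation invariance, \eqref{eq:local} also holds with $\chi(\cdot-z)$ and $V(\cdot-z)$ in place of $\chi$ and $V$. Integrating over $z\in\R^2$ and using the triangle inequality, we get
\[
\norm{\mu-\mu'}_W\le\frac\tau2\big(\mu(\R^2)+\mu'(\R^2)\big)+\pi K'\norm{\psi*(\mu-\mu')}_1.
\]
Since $\int\psi=1$, we have $\mu'(\R^2)\le\mu(\R^2)+\norm{\psi*(\mu-\mu')}_1$, and \eqref{eq:stable} follows.
\end{proof}

\subsection{Approximating the Low-Pass Image}\label{sec:estimate}

It remains to construct $\Phi$. Define $g$ by $\wh g=\wh\psi/\wh A$ on the support of $\wh\psi$ and $\wh g=0$ elsewhere. By Fact~\ref{fact:airy}, $\wh g$ is bounded and compactly supported. So $g$ and $\nabla g$ are bounded and square integrable, and $g*A=\psi$. Given samples $z_1,\dots,z_N$, let
\[
\Phi(x)=\frac1N\sum_{i=1}^Ng(x-z_i).
\]

\begin{lem}\label{lem:sample}
If the samples have granularity at most $N^{-1/2}$, then with probability at least $1-\delta$ we have $\norm{\Phi-\psi*\mu}_2\lesssim\sqrt{\log(1/\delta)/N}$, with a constant depending only on $\beta$.
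\end{lem}

\begin{proof}
For exact samples, $\Phi$ is an average of independent random elements of $L^2$, each with norm $\norm g_2$ and mean $g*A*\mu=\psi*\mu$. So $\mathbb E\norm{\Phi-\psi*\mu}_2^2\le\norm g_2^2/N$. Changing one sample changes $\norm{\Phi-\psi*\mu}_2$ by at most $2\norm g_2/N$, and McDiarmid's inequality gives the tail bound. Displacing each sample by at most $N^{-1/2}$ changes $\Phi$ by at most $N^{-1/2}\norm{\nabla g}_2$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rayleigh}]
Fix $\ub\in(\gamma_0,j_{1,1}/\pi)$, and fix $\Delta'<\ub$ and $\beta<1$ with $\beta\Delta'>\gamma_0$. By Corollary~\ref{cor:stable}, $\gamma^*<\ub$ and $(\Delta',\beta)$ is $0$-stable, so $K$ and $L$ are absolute constants. Run \textsc{LocalFit} with $1/\zeta=\Theta(1/\epsilon)$ and $N=\Theta(k\log(1/\delta)/\epsilon^2)$, for sufficiently large constants. By Lemmas~\ref{lem:localfit} and~\ref{lem:sample}, the error is at most $\epsilon$ with probability at least $1-\delta$.

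There are $O(\log(1/\zeta))$ rounds, $O(\rad^2)$ windows, and $k(L/\zeta)^{O(L^2)}$ candidates per window. Each iterate has $O(kL^2)$ atoms and total mass $O(kL^2)$. So each cost is the integral of a $\poly(k)$-Lipschitz function that decays rapidly away from $U_t$, and a Riemann sum with $\poly(k/\zeta)$ terms computes it to within $\zeta/k$. The required values of $\psi$ and $g$ are obtained in the same way from their Fourier integrals. The total time is $\poly(k,\rad,N)\cdot(L/\zeta)^{O(L^2)}$, where the first factor has absolute degree. The last assertion of the theorem follows from Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $\Delta'<\Delta$ and $\beta<1$ with $\beta\Delta'>\gamma^*$. Then $\Delta'>1$ by \eqref{eq:gammalower}, and $(\Delta',\beta)$ is $(\epsilon/4)$-stable by Lemma~\ref{lem:compact}. Now $K$ and $L$ depend only on $\Delta$ and $\epsilon$. By Lemmas~\ref{lem:localfit} and~\ref{lem:sample}, with probability at least $1-\delta$ the error of \textsc{LocalFit} is at most
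\[
\epsilon/2+C'(\Delta,\epsilon)\Big(\sqrt{k\log(1/\delta)/N}+\zeta\Big).
\]
This is at most $\epsilon$ once $1/\zeta$ and $N/(k\log(1/\delta))$ are large enough in terms of $\Delta$ and $\epsilon$. The running time is bounded as in the previous proof.
\end{proof}

\section{Information Theoretic Lower Bound}\label{sec:lower}

We now turn an ambiguous pair with infinitely many disks into a nearly ambiguous pair with at most $k$ disks. The damping step plays the role of the powers of the Fej\'er kernel in \cite{Moi,CM}.

\begin{thm}\label{thm:lower}
Let $0<\Delta<\gamma^*$. There is an $\epsilon_0=\epsilon_0(\Delta)>0$ such that for all sufficiently large $k$ there are $\Delta$-separated probability measures $\mu_k,\mu_k'$, each with at most $k$ atoms and supported in $B(\sqrt k)$, satisfying
\[
\norm{\mu_k-\mu_k'}_W\ge\epsilon_0\qquad\text{and}\qquad d_{\mathrm{TV}}(A*\mu_k,A*\mu_k')\le\exp\big(-(\gamma^*-\Delta)\sqrt k/2\big).
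\]
If $\Delta<\lb$, the same holds with $\lb$ in place of $\gamma^*$ and with every atom of $\mu_k$ at distance at least $\Delta/3$ from every atom of $\mu_k'$.
\end{thm}

\begin{proof}
Let $\gamma=\Delta+\frac34(\gamma^*-\Delta)$. By Definition~\ref{def:gamma}, there are distinct $\gamma$-separated probability measures whose Fourier transforms agree on $B(1)$. Dilating them by $\Delta/\gamma$ gives distinct $\Delta$-separated probability measures $\mu,\mu'$ such that $\nu=\mu-\mu'$ has $\wh\nu=0$ on $B(1+\eta)$, where $\eta=(\gamma-\Delta)/\Delta$. Put $\epsilon_0=\norm\nu_W/2$ and
\[
T=\frac{\Delta(\sqrt k-1)}2,\qquad G(x)=e^{-\pi\eta|x|^2/T},\qquad G_T=G\one_{B(T)},\qquad E=e^{-\pi\eta T}.
\]
Let $Z,Z'$ be the masses of $G_T\mu,G_T\mu'$, and define $\mu_k=G_T\mu/Z$ and $\mu_k'=G_T\mu'/Z'$. By comparing areas, a $\Delta$-separated subset of $B(T)$ has at most $(2T/\Delta+1)^2=k$ points. Also $T\le\sqrt k$, since $\Delta<\gamma^*<2$. As $k\to\infty$, $G_T\to1$ pointwise. By dominated convergence, $Z,Z'\to1$, and $\mu_k\to\mu$ and $\mu_k'\to\mu'$ in total variation. So for large $k$ we have $Z\ge1/2$ and $\norm{\mu_k-\mu_k'}_W\ge\epsilon_0$.

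We first bound the low frequencies. The Gaussian $\wh G(\omega)=(T/\eta)e^{-\pi T|\omega|^2/\eta}$ has mass $E$ outside $B(\eta)$. Since $\wh{G\nu}=\wh G*\wh\nu$ and $|\wh\nu|\le2$, we get $|\wh{G\nu}|\le2E$ on $B(1)$. Since $G\le E$ outside $B(T)$, we get $|\wh{G_T\nu}|\le4E$ on $B(1)$. In particular $|Z-Z'|\le4E$. Writing $\nu_k=\mu_k-\mu_k'$, we conclude that on $B(1)$,
\[
|\wh{\nu_k}|\le\frac{|\wh{G_T\nu}|+|Z-Z'|}Z\le16E.
\]
By Plancherel's theorem and Fact~\ref{fact:airy}, $\norm{A*\nu_k}_2\le16\sqrt\pi E$.

To pass to $L^1$, let $r=E^{-1/2}$, which exceeds $2T$ for large $k$. Using Cauchy--Schwarz inside $B(r)$ and the tail bound of Fact~\ref{fact:airy} outside,
\[
\norm{A*\nu_k}_1\le16\pi rE+2\int_{|x|>r/2}A\ \lesssim\ \sqrt E=\exp\Big(-\frac{3\pi}{16}(\gamma^*-\Delta)(\sqrt k-1)\Big).
\]
Since $3\pi/16>1/2$, this gives the stated bound for large $k$.

For the last assertion, repeat the proof with $\gamma=\Delta+\frac34(\lb-\Delta)$ and the pair given by Lemmas~\ref{lem:snub} and~\ref{lem:window}. Then $\mu_k$ and $\mu_k'$ are supported on $(\Delta/d_0)X$ and $(\Delta/d_0)X'$, which are at distance more than $\Delta/3$.
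\end{proof}

An algorithm that achieves error less than $\epsilon_0/2$ with probability $2/3$ distinguishes the two superpositions. Total variation distance is subadditive over independent samples, so such an algorithm needs at least $\frac13\exp((\gamma^*-\Delta)\sqrt k/2)$ samples. Together with \eqref{eq:gammalower} and Theorems~\ref{thm:rayleigh} and~\ref{thm:sharp}, this proves Theorem~\ref{thm:i-sharp}. Taking $\Delta=(1-\epsilon)\lb$ in the last assertion of Theorem~\ref{thm:lower} proves Theorem~\ref{thm:i-lower}.

\section{Conclusion and Open Problems}\label{sec:conclusion}

At fixed accuracy, the cost of resolving $k$ Airy disks jumps from $O(k)$ samples to $\exp(\Omega(\sqrt k))$ samples at a single separation $\gamma^*$, which lies strictly between $\sqrt{4/3}$ and the Rayleigh criterion. Three questions remain.

\paragraph{The value of the limit}
Is $\gamma^*=\sqrt{10-5\sqrt3}$? By Lemma~\ref{lem:window}, any periodic pair with a larger product of separation and spectral gap would disprove this.

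\paragraph{Dependence on the accuracy}
Is $(\Delta,\beta)$ $0$-stable whenever $\beta\Delta>\gamma^*$? If so, Lemma~\ref{lem:localfit} would extend all of Theorem~\ref{thm:rayleigh}, including the recovery of every center, to all $\Delta>\gamma^*$. It would also be useful to avoid the exhaustive search in \textsc{LocalFit}, which makes the exponent of $1/\epsilon$ in the running time a large constant.

\paragraph{Sources of comparable brightness}
Like those of \cite{CM}, our hard instances contain very faint disks near their boundary. Our algorithms allow such disks, so the upper and lower bounds concern the same problem. We do not know whether the threshold drops when every intensity is required to be at least $1/\poly(k)$.

\end{document}
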